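\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\heading}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\R}{\mathbb R}
\begin{document}

\title{Isochronicity and Superintegrability\\ of Newton Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{{\bf Abstract.}
We study smooth Newton systems with $n\ge2$ degrees of freedom that have
$2n-1$ independent integrals polynomial in the velocity. We prove that, in the
absence of a magnetic field, such a system on a closed manifold has constant
potential. We prove that, in the absence of a potential, a nonzero magnetic
field must be nondegenerate, which excludes odd dimensions even locally. This
settles in the negative a problem of Bolsinov, Matveev, Miranda, and
Tabachnikov and a problem of Bolsinov, Konyaev, and Matveev. We show that the
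only such system on a closed surface with a nonzero force is a charge on the
round sphere in a uniform field. The degrees of the integrals are arbitrary.}
\end{center}

\vspace{.5cm}

A mechanical system with $n$ degrees of freedom is called maximally
superintegrable if it has $2n-1$ independent first integrals. The Kepler
problem and the harmonic oscillator are the oldest examples, and many others
have been found (see the survey \cite{MPW}). Two gaps in the collection have
attracted notice. The examples with a potential on the sphere have
singularities, although there are smooth superintegrable metrics on it besides
the round one \cite{MS}. The examples with a magnetic field in three dimensions
need either a potential or an integral that is not polynomial in the velocity
\cite{MSW,BKM}. Classification is usually attempted for integrals of a fixed
low degree or under a symmetry assumption, and so cannot tell whether these
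gaps are real. We show that they are.

\heading{Two Problems on Superintegrable Systems}

Let $M$ be a connected manifold of dimension $n\ge2$ with a Riemannian metric,
a potential $V$, and a closed 2-form $B$, the magnetic field. Everything is of
class $C^\infty$. Define the operator $Y$ by $\langle Yv,w\rangle=B(v,w)$ and
consider the Newton system
\begin{equation}\label{1}
\dot x=v,\qquad \nabla_t v=-\operatorname{grad}V+Yv .
\end{equation}
We denote its vector field on $TM$ by $X$ and its flow by $\varphi_t$. The
system is Hamiltonian: $i_X\omega=-dH$, where
$$
H=\tfrac12|v|^2+V,\qquad \omega=d\alpha-B,\qquad \alpha=\langle v,dx\rangle .
$$
We call (\ref{1}) {\it superintegrable} if it has integrals
$F_1,\dots,F_{2n-1}$, polynomial in $v$ with smooth coefficients, whose
differentials are independent at some point.

The first problem is posed by Bolsinov, Matveev, Miranda, and Tabachnikov
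\cite[\S3.2]{BMMT}, for systems with $B=0$.

\medskip
{\bf Problem A.} {\sl Construct a superintegrable system on the
two-dimensional sphere with a nonconstant potential and with no nontrivial
integrals of degree one or two.}

\medskip
The second is Problem 48 in the recent list by Bolsinov, Konyaev, and
Matveev \cite{BKM}.

\medskip
{\bf Problem B.} {\sl Construct a superintegrable system in dimension three
with a nonzero magnetic field and no potential.}

\medskip
Neither system exists (Theorems 2 and 3). Our method comes from the theory of
planar centers. Villarini \cite{Vi} and Sabatini \cite{Sa} observed that a
commuting transversal field carries a cycle to cycles of the same period.
Volokitin and Ivanov \cite{VI} turned this into an obstruction for polynomial
systems: commutation near one point forces isochronicity throughout the basin
of a center, and an isochronous basin cannot have a singular point on its
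boundary. We apply this reasoning to energy levels. The commuting fields are
supplied by the integrals, and the contradiction is found at an equilibrium.

Throughout the article, (\ref{1}) is assumed superintegrable.

\heading{Commuting Fields and Isochronous Levels}

We first describe the set where the integrals are dependent. Write
$dF_1\wedge\dots\wedge dF_{2n-1}=i_Z\omega^n$. The components of the field $Z$
are polynomial in $v$, and $Z\wedge X=0$ since $XF_i=0$. The first $n$
components of $X$ are $v^1,\dots,v^n$. Hence $Z^1v^2=Z^2v^1$, so that $Z^1$ is
divisible by $v^1$, and
\begin{equation}\label{2}
dF_1\wedge\dots\wedge dF_{2n-1}=J\,i_X\omega^n ,
\end{equation}
where $J\not\equiv0$ is polynomial in $v$ with smooth coefficients. Both forms
in (\ref{2}) are invariant, so $J$ is an integral. We call a nonconstant orbit
{\it regular} if $J\ne0$ on it.

By a {\it well} we mean a component $D$, with compact closure, of a set
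$\{V<c\}$, where $c$ is a regular value of $V$ or $c=+\infty$. A closed
manifold is itself a well. Let $E_*$ be the largest critical value of $V$ in
$D$. For $E_*<E<c$ put
$$
D_E=\{x\in D: V(x)<E\},\qquad \Sigma_E=\{(x,v): x\in D,\ H=E\}.
$$
The gradient flow of $-V$ pushes any path in $D$ into $D_E$, so $D_E$ is
connected. Thus $\Sigma_E$ is a compact connected hypersurface without
equilibria. We call $E$ {\it exceptional} if $J\equiv0$ on $\Sigma_E$.
A function is {\it flat} at a point if its Taylor series there is zero.

\begin{lemma}
The function $J$ is nowhere flat. A well has finitely many exceptional values,
and for every other value $E$ the restriction of $J$ to $\Sigma_E$ is nowhere
flat.
\end{lemma}

{\bf Proof.}
If $J$ is flat at $(x,v)$, then all its coefficients are flat at $x$, and $J$
is flat at every point of $T_xM$. The set of such $x$ is closed. It is also
open, because the flow preserves flatness and the trajectories leaving $x$ with
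a given nonzero speed fill a neighborhood of $x$. Since $J\not\equiv0$, the set
is empty.

Suppose that $J|_{\Sigma_E}$ is flat at a point. Moving along the orbit, we may
assume that $v\ne0$ there. Write $v=\sqrt{2(E-V)}\,u$, with $u$ a unit vector
given in an orthonormal frame. Each derivative of $J|_{\Sigma_E}$ in $x$ is a
polynomial on the connected sphere of the vectors $u$. Flatness therefore holds
on the whole sphere over $x$, and it spreads over $D_E$ as before. So $E$ is
exceptional.

Finally, suppose that there are more than $\deg J$ exceptional values. Over the
smallest of the corresponding domains $D_E$, the polynomial $J(x,\cdot)$
vanishes on that many concentric spheres. Then it vanishes identically, and $J$
is flat there, which is impossible.

\begin{theorem}
For a nonexceptional $E$, all orbits on $\Sigma_E$ are closed and have a common
period $T(E)$. This number is the least period of every regular orbit on
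$\Sigma_E$, and it depends smoothly on $E$.
\end{theorem}

{\bf Proof.}
Near a point of $\Sigma_E$, take coordinates $(t,y)$ on $TM$ in which
$X=\partial_t$. The map $F=(F_1,\dots,F_{2n-1})$ depends only on $y$, and its
Jacobian equals $J$ times a nonvanishing factor. The least singular value of
$\partial F/\partial y$ is therefore at least ${\rm const}\,|J|$. By Taylor's
formula there is $c_0>0$ such that
\begin{equation}\label{3}
F(y)=F(y'),\quad |y-y'|<c_0|J(y)|\quad\Longrightarrow\quad y=y' .
\end{equation}
A regular orbit lies in a compact common level of $F$, $J$, and $H$, which by
(\ref{3}) is a one-dimensional manifold. So the orbit is closed. Its Poincar\'e
map preserves $F$ and hence is the identity. Consequently the least period is a
smooth function near a regular orbit.

The Hamiltonian fields of the $F_i$ commute with $X$ and are tangent to
$\Sigma_E$. Their flows on this compact manifold are complete and carry cycles
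to cycles of the same least period. At a point of a regular orbit these $2n-1$
fields span the tangent space of $\Sigma_E$. Therefore the least period is
locally constant on $\Sigma_E\cap\{J\ne0\}$.

It remains to cross the set $J=0$. Let $T$ be the least period of some regular
orbit, and let $U\ne\emptyset$ be the interior in $\Sigma_E$ of the set of fixed
points of $\varphi_T$. Suppose that $\overline U\ne\Sigma_E$. Choose an open
coordinate ball in $\Sigma_E\setminus\overline U$ whose boundary contains a
point $z\in\overline U$. The difference between $\varphi_T$ and the identity
map of $\Sigma_E$ is flat at $z$, whereas $J|_{\Sigma_E}$ is not. Hence there is
a segment $z(s)$ going from $z=z(0)$ into the ball such that, for some $k$ and
small $s>0$,
$$
|J(z(s))|\ge{\rm const}\,s^k,\qquad \varphi_T(z(s))-z(s)=O(s^{k+1}).
$$
By (\ref{3}), the point $z(s)$ has a period $T+\delta(s)$, where $\delta$ is
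continuous and $\delta(0)=0$. The least period of $z(s)$ is constant for small
$s>0$, and $T+\delta(s)$ is an integer multiple of it. Thus $\delta\equiv0$.
The points of $\Sigma_E$ near $z(s)$ have the same least period, so
$z(s)\in U$, a contradiction.

We conclude that $\varphi_T$ is the identity on $\Sigma_E$. The least period of
any regular orbit is thus a period of all the others, so these least periods
coincide. The theorem is proved.

\medskip
The statements about regular orbits are classical \cite{Ne,Go}. For analytic
systems the last step could be replaced by analytic continuation, as in
Theorem 2 of \cite{VI}. In the smooth case it rests on the polynomial
dependence on the velocity, through Lemma 1.

\heading{The Shape of a Potential Well}

On an isochronous level, an average along one orbit can sometimes be found by
averaging over the whole level. The next lemma is a form of the period--energy
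relation \cite{Go}, and is close to Weinstein's computation of the volume of a
manifold with closed geodesics \cite{We}.

\begin{lemma}
Let $\omega=d\lambda$ on the union of the levels $\Sigma_E$, with $E$ in an
interval of nonexceptional values. Then the integral $a(E)$ of $\lambda$ along
an orbit on $\Sigma_E$ over the time $T(E)$ is independent of the orbit, and
\begin{equation}\label{4}
a'(E)=T(E),\qquad a(E)=T(E)\,m(E),
\end{equation}
where $m(E)$ is the mean of $\lambda(X)$ with respect to the Liouville measure
on $\Sigma_E$.
\end{lemma}

{\bf Proof.}
Regard the integral as a function $a$ of the initial point. Its variation in a
family of closed orbits $\gamma$ equals
$\int\omega(\delta\gamma,X)\,dt=\int dH(\delta\gamma)\,dt$. Thus $da=T\,dH$,
which gives the independence and the first equality. For the second, integrate
$a=\int_0^T\lambda(X)\circ\varphi_t\,dt$ with respect to the invariant
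Liouville measure.

\begin{theorem}
If $B$ is exact on a well $D$, then every critical point of $V$ in $D$ is a
point of absolute minimum of $V$ on $D$. In particular, if $M$ is closed and
$B$ is exact, then $V$ is constant.
\end{theorem}

{\bf Proof.}
Suppose that $E_*>\min_DV$. Let $B=dA$ and $\lambda=\alpha-A$, so that
$\lambda(X)=|v|^2-A(v)$. Up to a constant factor, the Liouville measure is
$(E-V)^{n/2-1}\,dx\,du$, where $u=v/|v|$. The term $A(v)$ is odd in $u$, whence
$$
m(E)=2\int_{D_E}(E-V)^{n/2}\,dx\ \Big/\int_{D_E}(E-V)^{n/2-1}\,dx .
$$
As $E$ decreases to $E_*$, the numerator stays away from zero, and the
denominator is bounded because $n\ge2$. Hence $m\ge m_0>0$ on some interval
$(E_*,E_*+\delta)$ free of exceptional values. By (\ref{4}) we have there $a>0$
and $0<(\ln a)'\le1/m_0$. It follows that $a$ lies between two positive
constants and that $T=a/m$ is bounded.

Now let $x_*\in D$ be a critical point with $V(x_*)=E_*$. Start an orbit at
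$x_*$ with speed $\sqrt{2(E-E_*)}$. As $E\to E_*$, this orbit converges to the
equilibrium $(x_*,0)$ uniformly on bounded time intervals. Since $T$ is bounded
and $\lambda(X)$ vanishes at the equilibrium, $a(E)\to0$. This is a
contradiction.

If $M$ is closed, apply the result to $D=M$ and a point of maximum of $V$.

\medskip
Problem A is thus settled, whatever the degrees of the integrals, and on all
closed manifolds of dimension at least two. The theorem also applies in
Euclidean space, where it says that a smooth superintegrable well contains no
saddle. The pendulum shows that the assumption $n\ge2$ is needed.

\heading{Slow Motions in a Magnetic Field}

In this section $V=0$ and $M$ is arbitrary, for instance a small ball. Every
point $(x,0)$ is now an equilibrium. Near it, the commuting field is provided
by the Poincar\'e--Dulac theorem. In suitable formal complex coordinates
$u_1,\dots,u_{2n}$ we have
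$$
X=S+N,\qquad S=\sum\lambda_ju_j\frac{\partial}{\partial u_j},\qquad [S,N]=0,
$$
where the $\lambda_j$ are the eigenvalues of the linearization and the linear
part of $N$ is nilpotent. On jets of functions or forms of any finite order,
this is the Jordan decomposition of the Lie derivative along $X$. So $S$
annihilates every formal function or form annihilated by $X$. This observation
is well known; see Walcher \cite{Wa} and Zung \cite{Zu}.

\begin{theorem}
Let $V=0$ and $B\not\equiv0$. Then $B$ is nondegenerate at every point, so that
$n$ is even. The eigenvalues of $Y$ are constant on $M$ and commensurable.
\end{theorem}

{\bf Proof.}
Take $x_0$ with $B(x_0)\ne0$ and pass to Taylor series at $(x_0,0)$. By Lemma 1
the series of $J$ is nonzero. Contracting (\ref{2}) with a formal field that
annihilates all $F_i$, we see that any such field has zero wedge product with
$X$. In particular, $S\wedge X=0$.

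The linearization of $X$ is $(\xi,\eta)\mapsto(\eta,Y\eta)$. A nonzero
skew-symmetric operator has at least two nonzero eigenvalues, say $\lambda_1$
and $\lambda_2$. The equality $\lambda_1u_1X^2=\lambda_2u_2X^1$ shows that
$u_1$ divides $X^1$. Therefore
\begin{equation}\label{5}
X=fS
\end{equation}
for a formal series $f$. Comparing linear parts, we find that $f(0)=1$ and that
the linearization is diagonalizable. But if $Y\eta=0$ with $\eta\ne0$, then the
linearization sends $(0,\eta)$ to $(\eta,0)$ and the latter to zero, which
gives a Jordan block. Thus $B(x_0)$ is nondegenerate.

The series $F_i$ contain only monomials $u^k$ with $\sum k_j\lambda_j=0$. If
these exponents $k$ spanned a space of dimension less than $2n-1$, some vector
$\mu$ not proportional to $(\lambda_1,\dots,\lambda_{2n})$ would be orthogonal
to all of them. The field $\sum\mu_ju_j\,\partial/\partial u_j$ would then
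annihilate the $F_i$ without being collinear with $S$, which is impossible.
Hence the $\lambda_j$ are commensurable.

Since $S$ preserves $\omega$, the form $i_S\omega=-dH/f$ is closed, that is,
$df\wedge dH=0$. So every field annihilating $H$ annihilates $f$. If $v$ is
given by its components in an orthonormal frame, this applies to the fields
$\partial/\partial x^i$ and to the rotations of $v$. Thus $f$ is a series in
$|v|^2$ with constant coefficients. This is the formal counterpart of
isochronicity.

In particular, $f=1$ on the formal manifold of equilibria $v=0$. By (\ref{5}),
the characteristic polynomial of the linearization is constant along that
manifold. Consequently the coefficients of the characteristic polynomial of
$Y(x)$ have zero differential at $x_0$. As $x_0$ was arbitrary, they are
constant on each component of the set $\{B\ne0\}$. Then $|B|$ is a positive
constant on such a component, so the component is closed and equals $M$.

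\medskip
This settles Problem B. Physically, a slow particle turns quickly around a
field line while creeping along it, and no polynomial integral can tie these
two motions together. For $n=2$ the same reasoning gives a full description.

\begin{theorem}
Let $n=2$, $V=0$, and $B\not\equiv0$. Then $B$ is a constant multiple of the
area form and the Gaussian curvature $K$ is constant.
\end{theorem}

{\bf Proof.}
By Theorem 3 we may orient $M$ so that $B=b\,\sigma$, where $\sigma$ is the area
form and $b>0$ is constant. Let $\psi$ be the 1-form on $\{v\ne0\}$ that
measures the rotation of $v$ relative to parallel transport. Locally
$\psi=d\theta+\gamma$, where $\theta$ is the angle of $v$ in an orthonormal
frame and $d\gamma=-K\sigma$. By (\ref{1}), $\psi(X)=b$.

Fix $x_0$. The nonzero $\lambda_j$ are $\pm ib$, and by (\ref{5}) the formal flow
multiplies $u_j$ by $\exp(t\lambda_jf)$. Let $\tau(|v|)$ be a Taylor polynomial
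of high degree of $2\pi/(bf)$. Then the map $\varphi_{\tau(|v|)}$ agrees with
the identity at $(x_0,0)$ up to terms of order eight.

Start an orbit with speed $s=r^2$ at a point $x$ within distance $r$ of $x_0$.
After the time $\tau(s)$ it closes up with an error $O(s^4)$, so $\theta$ has
increased by $2\pi+O(s^3)$. Its projection is a circle of radius $s/b$ up to a
relative error $O(s)$. Integrating $\psi$ and applying Stokes' formula to
$\gamma$, we obtain
$$
b\,\tau(s)=2\pi-\pi K(x)\,s^2/b^2+O(s^3)
$$
uniformly in $x$. The left-hand side does not depend on $x$. Hence
$K(x)-K(x_0)=O(r^2)$, and $dK(x_0)=0$.

\medskip
Conversely, on a surface of constant curvature with a uniform field, the three
local Killing fields give three independent linear integrals. The conclusion of
Theorem 4 is familiar from the study of systems whose slow orbits are closed.
It was obtained by Kudryavtseva and Podlipaev \cite{KP} under rotational
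symmetry, and Asselle and Benedetti \cite{AB} derived such rigidity on closed
surfaces from a normal form.

\medskip
{\bf Example.} If Problem B is read as allowing indefinite metrics, then it has
a solution, because $Y$ may be nilpotent. Take the metric $2\,dx\,dz+dy^2$ and
$B=dx\wedge dy$. The equations of motion are
$$
\ddot x=0,\qquad \ddot y=\dot x,\qquad \ddot z=-\dot y .
$$
Differentiation shows that
$$
\dot x,\quad \dot y-x,\quad \dot z+y,\quad
\dot xy-\dot yx+\tfrac12x^2,\quad
\dot x^2z-\dot x\dot zx-\tfrac12\dot yx^2+\tfrac16x^3
$$
are integrals. They are independent at the points with $x=0$ and $\dot x\ne0$.

\heading{Closed Configuration Spaces}

We now allow a potential and an arbitrary magnetic field together, and assume
that $M$ is closed. For large $E$ put $\varepsilon=(2E)^{-1/2}$ and identify
$\Sigma_E$ with the unit tangent bundle by $v\mapsto v/|v|$. The field
$\varepsilon X$ then depends smoothly on $\varepsilon$ up to $\varepsilon=0$,
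where it becomes the geodesic field.

\begin{theorem}
Let $M$ be closed. Then either $V$ is constant and $B=0$, or $B$ is not exact,
$n$ is even, and the universal cover of $M$ is a closed manifold with the real
cohomology ring of $\mathbb{CP}^{n/2}$.
\end{theorem}

In particular, on a closed manifold of odd dimension, or on a sphere of
dimension at least three, only geodesic flows can be superintegrable. For the
proof we need to pass to infinite energy. We do so by counting trajectories
between two points; for the use of such counts in the theory of integrable
geodesic flows, see \cite{CJ}.

\begin{lemma}
The geodesic flow of $M$ is periodic.
\end{lemma}

{\bf Proof.}
For $x,y\in M$ consider the $2n$ polynomial equations
\begin{equation}\label{6}
F_i(x,v)=F_i(y,w)\quad(1\le i\le2n-1),\qquad H(x,v)=E
\end{equation}
in the unknowns $v,w$. By B\'ezout's theorem, they have at most $N_0$
nondegenerate solutions, with $N_0$ independent of $x$, $y$, and $E$.

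A trajectory of energy $E$ from $x$ to $y$ gives a solution. Call the
trajectory nonconjugate if its endpoint, as a function of the initial direction
and the duration, has invertible differential. A regular nonconjugate
trajectory gives a nondegenerate solution. Indeed, let $(\delta v,\delta w)$
solve the linearized equations. Then $d\varphi_t(\delta v)-\delta w$ lies in the
kernel of $dF$, which is spanned by $X$. Projecting to $M$ and using
nonconjugacy, we get $\delta v=0$ and then $\delta w=0$.

By Serre's theorem \cite{Se}, any two points of a closed manifold are joined by
infinitely many geodesic segments. By Sard's theorem we can choose two points
for which all these segments are nonconjugate. Take $N_0+1$ of them, of lengths
less than some $L_0$. For large $E$ and all $(x,y)$ near the chosen pair, they
persist as $N_0+1$ distinct nonconjugate trajectories of duration less than
$\varepsilon L_0$.

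The zeros of a nowhere flat function lie in countably many hypersurfaces, so by
Lemma 1 the set $J=0$ has measure zero in $\Sigma_E$. The map that assigns to an
initial point on $\Sigma_E$ and a duration the two ends of the trajectory acts
between manifolds of dimension $2n$. Hence for almost all $(x,y)$ our
trajectories are regular. Two of them must give the same solution of (\ref{6}),
and their durations differ by a period. Therefore $T(E)<\varepsilon L_0$.

The ratio $T(E)/\varepsilon$ is also bounded away from zero, since the geodesic
field has no zeros. Any of its limit values as $E\to\infty$ is a period of the
geodesic flow.

\medskip
{\bf Proof of Theorem 5.}
If $B$ is exact, then $V$ is constant by Theorem 2. An exact form on a closed
manifold cannot be nondegenerate everywhere, so $B=0$ by Theorem 3.

Suppose that $B$ is not exact. We use the Bott--Samelson theorem
\cite[Chapter 7]{Be}: if the geodesic flow of a closed manifold of dimension at
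least two is periodic, then its fundamental group is finite and the real
cohomology ring of its universal cover has one generator. The class of $B$
remains nonzero on a finite cover, so this generator has degree two. The
assertion follows.

\heading{Systems on Closed Surfaces}

For surfaces the second possibility in Theorem 5 can be examined completely.
Here the argument of Theorem 2 does not suffice. The magnetic field can make a
maximum of the potential linearly stable, and the action of a small orbit
around it no longer tends to zero.

\begin{theorem}
A superintegrable system on a closed surface has constant potential. Either
$B=0$ and $M$ is a sphere or a projective plane with all geodesics closed, or
$M$ is a sphere of constant curvature and $B$ is a nonzero constant multiple of
its area form.
\end{theorem}

By Lemma 3 and Theorems 4 and 5, it suffices to prove that $V$ is constant when
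$M$ is the sphere and $B$ is not exact. We use two known facts. If all geodesics
of a metric on the sphere are closed, then they have the same least length $L$
(Gromoll and Grove \cite{GG}), and the area is $L^2/\pi$ (Weinstein \cite{We}).

Write $B=b\,\sigma$, where $b$ is now a function, and put
$\beta=\frac1{4\pi}\int_MB\ne0$. By the Gauss--Bonnet formula,
$B=\beta K\sigma+dA$ for some 1-form $A$. Hence
$$
\lambda=\alpha-A+\beta\psi
$$
is a primitive of $\omega$ on the set $H>E_*=\max V$. The Liouville measure is
$\sigma\,d\theta$, and $\psi(X)-b$ is odd in $v$. Denoting by $\overline V$ the
mean value of $V$, we get
\begin{equation}\label{7}
m(E)=2(E-\overline V)+4\pi^2\beta^2/L^2 .
\end{equation}
This function is positive for all $E\ge E_*$. On each interval of
nonexceptional values, equations (\ref{4}) give $a=C\sqrt m$ and $T=C/\sqrt m$
with a constant $C>0$.

\begin{lemma}
All the constants $C$ equal $L$. For every $E>E_*$, each orbit on $\Sigma_E$
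has least period $L/\sqrt{m(E)}$.
\end{lemma}

{\bf Proof.}
Take one of the intervals together with its exceptional endpoints. On the
corresponding levels the field $(C/\sqrt m)X$ generates a smooth circle action.
Choose a field $W$ with $WH=1$ and average it over this action. The result
commutes with the action and is transversal to the levels, so its flow
identifies the actions on all of them. In particular, the action is effective
on an exceptional endpoint level, and $C/\sqrt m$ is the least common period
there. So the constants of adjacent intervals coincide.

On the last interval use $\varepsilon$ in place of $H$. The action extends
smoothly to $\varepsilon=0$, where it is generated by $C$ times the geodesic
field. The same averaging shows that it is effective there. By the theorem of
Gromoll and Grove, $C=L$ and the action is free for $\varepsilon=0$. It is then
free on every level.

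\medskip
Take a point of maximum of $V$ and local coordinates on $TM$ centered at the
corresponding equilibrium. Let $\Lambda_t$ be the linearized flow. It preserves
the quadratic part of the energy,
$$
h(\xi,\eta)=\tfrac12|\eta|^2+\tfrac12V''(\xi,\xi)\le\tfrac12|\eta|^2 .
$$
Put $T_*=L/\sqrt{m(E_*)}$.

\begin{lemma}
The linearized system has a $T_*$-periodic solution with $h>0$ whose velocity
$\eta(t)$ does not vanish and makes exactly one turn around the origin per
period.
\end{lemma}

{\bf Proof.}
If $h(e)>0$, then the point $se$ has energy greater than $E_*$ for small $s>0$.
Its orbit is closed, with period tending to $T_*$ as $s\to0$. Dividing by $s$
and passing to the limit gives $\Lambda_{T_*}e=e$. Such vectors form a nonempty
open set, so $\Lambda_{T_*}$ is the identity.

The phase space of the linearized system thus splits into the subspaces of
harmonic solutions of frequencies $2\pi k/T_*$, $k=0,1,\dots$. These subspaces
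are orthogonal with respect to $h$, so one of them contains a vector $e$ with
$h(e)>0$. Along its orbit $|\eta|^2\ge2h(e)>0$. Hence $k\ge1$, and $\eta(t)$
runs $k$ times around an ellipse centered at the origin.

To prove that $k=1$ we use Bochner's averaging. Let $P$ be the shift along the
orbits by the time $L/(k\sqrt{m(H)})$. It is smooth near the equilibrium, its
differential there is $Q=\Lambda_{T_*/k}$, and $Qe=e$. On the set $H>E_*$ the
map $P^k$ is the identity. The map
$$
G=\frac1k\sum_{j=0}^{k-1}Q^{-j}P^j
$$
is a local diffeomorphism with identity differential, and $G\circ P=Q\circ G$
on that set. The point $G^{-1}(se)=se+O(s^2)$ belongs to the set for small $s$,
and is therefore fixed by $P$. By Lemma 4, $k=1$.

\medskip
{\bf Proof of Theorem 6.}
Let $e$ be the initial vector of the solution in Lemma 5. We compute the action
$a$ on the orbit through $se$ as $s\to0$. This orbit shrinks to the equilibrium
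and has bounded period, so the integral of $\alpha-A$ tends to zero. After
division by $s$ the orbit converges to $\Lambda_te$, so the integral of $\psi$
tends to $\pm2\pi$. Thus $a^2\to4\pi^2\beta^2$. On the other hand, by Lemma 4
and (\ref{7}),
$$
a^2=L^2m\ \longrightarrow\ 2L^2(E_*-\overline V)+4\pi^2\beta^2 .
$$
The maximum of $V$ equals its mean value, and so $V$ is constant.

\medskip
Let us summarize. Problem A has no solution, and admitting a magnetic field
does not produce one. Problem B has no Riemannian solution in any odd
dimension. In dimensions two and three, Theorems 3 and 4 describe all
superintegrable systems with a nonzero magnetic field and no potential. Our
results are incomplete in even dimensions $n\ge4$. There the complex space
forms, with $B$ proportional to the K\"ahler form, are locally superintegrable,
and so is Euclidean space with a constant nondegenerate field whose frequencies
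are commensurable. We have not proved that there are no other examples, nor
have we excluded a potential in the second case of Theorem 5.

\medskip
{\bf Problem 1.} {\sl Is every superintegrable system with $V=0$ and
$B\not\equiv0$ locally one of those just listed?}

\medskip
{\bf Problem 2.} {\sl Can a superintegrable system on $\mathbb{CP}^m$, $m\ge2$,
with a nonexact magnetic field have a nonconstant potential?}

\end{document}
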